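# Enveloping operads through a right adjoint

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of Carmona's theorem on the cofibrancy and homotopy invariance of enveloping operads in a cofibrantly generated symmetric monoidal model category. For a fixed algebra, the positive-arity part of the enveloping operad turns out to be a left adjoint functor of the operad. Its right adjoint is a finite product of internal homs, and this formula replaces the tree filtrations of the original proof.

# 1 Introduction

The *enveloping algebra* $A\otimes A^{\mathrm{op}}$ of a unital associative algebra $A$ is spanned by the expressions $axb$, with constants $a,b\in A$ and one free variable $x$. Allowing any number of variables, each used once, produces the *enveloping operad* $\mathsf{Ass}_A$. The same expressions appear when a product is expanded around a point:
$$(a+x)(b+y)=ab+xb+ay+xy.$$
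There is one term for each subset of the inputs. The first term lies in $A$, and the others are operations of positive arity in $\mathsf{Ass}_A$.

Every algebra $A$ over a colored symmetric operad $\mathcal O$ has an enveloping operad $\mathcal O_A$. Carmona [3, §3.3] determined the homotopical behavior of $(\mathcal O,A)\mapsto\mathcal O_A$ in an arbitrary cofibrantly generated symmetric monoidal model category. His theorem has three parts, which we prove under his hypotheses.

- **Cofibrancy** (3.9). If $\mathcal O$ is $\Sigma$-cofibrant or well-pointed and $A$ is cofibrant, then $\mathcal O_A$ has the same property as $\mathcal O$. If $\mathcal O$ is cofibrant and $A$ merely has cofibrant underlying object, then $\mathcal O_A$ is well-pointed.
- **Invariance in the algebra** (3.13). In both situations, $A\mapsto\mathcal O_A$ preserves equivalences.
- **Invariance in the operad** (3.14). An equivalence of operads induces an equivalence of enveloping operads, by extension of algebras in the first situation and by restriction in the second. The well-pointed case of the first situation assumes a unit axiom.

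The statements about cofibrant operads are the main original results of [3]. They are proved there by attaching cells to $\mathcal O$, filtering the effect on $\mathcal O_A$ by leveled trees [3, Proposition 3.14], and controlling the automorphism groups of those trees.

We use the expansion above instead. Let $\mathcal O_A^+$ be the positive-arity part of $\mathcal O_A$. We show that operad maps $\mathcal O_A^+\to\mathcal Q$ correspond to operad maps $\mathcal O\to T_A\mathcal Q$ over $\mathrm{End}_A$, where, with colors omitted,
$$T_A\mathcal Q(I)=[A^{\otimes I},A]\times\prod_{\varnothing\ne S\subseteq I}[A^{\otimes(I\setminus S)},\mathcal Q(S)].$$
This formula has no coinvariants, so its homotopical properties follow directly from the pushout-product axiom. Each of the three statements about cofibrant operads then takes a few lines. We also get a stronger conclusion: $\mathcal O_A^+$ is itself a cofibrant operad.

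**Relation to other work.** Before [3], invariance over cofibrant operads was proved by Fresse for chain complexes [5, §17.4] and by Muro for non-symmetric operads [10]. We know of no proof other than Carmona's in the general case.

The statements about cofibrant *algebras* go back to [1, 2, 5, 11]. For them we use the usual filtration of a cell attachment of algebras (see also [7, 12]) and claim no new idea. We include the proofs, so that only the general facts recalled in §2 are assumed.

We have not found the adjunction in the literature, but it has two relatives. The linear endomorphism operad of Berger and Moerdijk [2, Remark 1.2] is a first-order analogue of $T_A$, involving only subsets with at most one element. The Faà di Bruno construction of Cockett and Seely [4] is a right adjoint, in a different setting, whose composition is also a chain rule.

**Organization of the paper.** Section 2 fixes conventions. Section 3 constructs the right adjoint, treats cell attachments of algebras and proves the theorem. Section 4 gives two applications. Appendix A proves a standard lemma on adjoint functors for semimodel categories.

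**Notation 1.1.** We write formulas with elements. Each variable is used exactly once, so each formula names a morphism built from projections, evaluations, symmetries and structure maps.

# 2 Preliminaries

Let $\mathcal V$ be a cofibrantly generated closed symmetric monoidal model category in the sense of [8], with unit $\mathbb I$, initial object $\varnothing$ and internal hom $[-,-]$. The unit need not be cofibrant. Fix a set $C$ of colors. Operads are symmetric and $C$-colored, and their maps are the identity on colors. They form a category $\mathsf{Opd}$ with initial object $\mathcal I$.

An operad $\mathcal O$ has an *entry* $\mathcal O(\underline c;d)$ for each finite family of colors $\underline c=(c_i)_{i\in I}$ and each color $d$. The group $\Sigma_{\underline c}$ of color-preserving permutations of $I$ acts on this entry. The nullary entries form the initial $\mathcal O$-algebra $\mathcal O(0)$. Replacing them by $\varnothing$ gives an operad $\mathcal O^+$.

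For $S\subseteq I$ and $A\in\mathcal V^C$, put $\underline c_S=(c_i)_{i\in S}$ and $A^S=\bigotimes_{i\in S}A(c_i)$. An $\mathcal O$-algebra structure on $A$ is an operad map $\mathcal O\to\mathrm{End}_A$, where $\mathrm{End}_A(\underline c;d)=[A^I,A(d)]$.

**Categorical facts.** The category $\mathsf{Alg}_{\mathcal O}$ is bicomplete. Its limits, filtered colimits and reflexive coequalizers are computed on underlying objects. A map $\phi\colon\mathcal O\to\mathcal P$ induces an extension–restriction adjunction $\phi_!\dashv\phi^*$.

Operads are themselves the algebras over an operad $\mathcal S$ in sets [6, §3]. The colors of $\mathcal S$ are the profiles $t=(c_1,\dots,c_n;d)$. The set $\mathcal S(t_1,\dots,t_k;t)$ consists of the isomorphism classes of planar rooted $C$-colored trees with numbered vertices and numbered leaves, such that the $i$-th vertex has profile $t_i$ and the whole tree has profile $t$. Permutations of the inputs of $t$ are unary operations of $\mathcal S$, and composing with them renumbers the leaves.

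**Homotopy theory of operads and algebras.** For a finite group $H$, the category $\mathcal V^H$ carries the projective model structure. Its generating (acyclic) cofibrations are the maps $H\cdot i$, with $i$ a generating (acyclic) cofibration of $\mathcal V$. Restriction to a subgroup preserves (acyclic) cofibrations.

**Definition 2.1.** Equivalences and fibrations of operads or algebras are defined entrywise. Cofibrations are the maps with the left lifting property against acyclic fibrations.

- An algebra $A$ is *fgt-cofibrant* if each $A(c)$ is cofibrant in $\mathcal V$.
- A map of operads is a *$\Sigma$-cofibration* if each entry is a cofibration in $\mathcal V^{\Sigma_{\underline c}}$.
- An operad $\mathcal O$ is *$\Sigma$-cofibrant* if each entry is cofibrant in $\mathcal V^{\Sigma_{\underline c}}$. It is *well-pointed* if $\mathcal I\to\mathcal O$ is a $\Sigma$-cofibration.

If $\mathbb I$ is cofibrant, well-pointed operads are $\Sigma$-cofibrant.

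**Definition 2.2** ([3, Definition A.15]). Let $K\to\mathbb I$ be a cofibrant replacement. The *$\mathbb I$-strong unit axiom* says that $K\otimes M\to M$ is an equivalence whenever there is a cofibration $\mathbb I\to M$.

For cofibrant $M$, that map is an equivalence by the ordinary unit axiom.

**Definition 2.3** (cf. [5, §12.1]). A category of algebras is a *semimodel category* if the following hold.

- Every map with cofibrant source factors as a cofibration followed by an acyclic fibration, and as an acyclic cofibration followed by a fibration.
- Acyclic cofibrations with cofibrant source lift against fibrations.

These properties pass to slice categories. They suffice for the usual proof of *Ken Brown's lemma*: a functor that sends acyclic cofibrations between cofibrant objects to equivalences preserves all equivalences between cofibrant objects.

A left adjoint between semimodel categories is *left Quillen* if its right adjoint preserves fibrations and acyclic fibrations. It then preserves cofibrations. By the retract argument it also preserves acyclic cofibrations with cofibrant source, and hence equivalences between cofibrant objects.

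In $\mathcal V$ we use two more standard facts [8, §§5.1–5.2].

- *Gluing lemma.* An objectwise equivalence between spans of cofibrant objects, whose left legs are cofibrations, induces an equivalence of pushouts.
- *Tower lemma.* An objectwise equivalence between transfinite sequences of cofibrations of cofibrant objects, continuous at limit ordinals, induces an equivalence of colimits.

# 3 Enveloping operads

## 3.1 Expanding operations and enveloping operads

**Definition 3.1.** The *enveloping operad* $\mathcal O_A$ of an $\mathcal O$-algebra $A$ is the initial operad equipped with an operad map $\mathcal O\to\mathcal O_A$ and an $\mathcal O$-algebra map $A\to\mathcal O_A(0)$.

It is obtained by adjoining $A$ to $\mathcal O$ in arity zero and imposing the action of $\mathcal O$ as relations. Mapping it into endomorphism operads shows that $\mathcal O_A$-algebras are $\mathcal O$-algebras under $A$. Comparing initial objects gives $\mathcal O_A(0)=A$ (cf. [2, Lemma 1.7]). By definition, $A\mapsto\mathcal O_A$ is a left adjoint with values in operads under $\mathcal O$. So it sends $\mathcal O(0)$ to $\mathcal O$ and preserves transfinite composites.

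Let $p$ be an operation with inputs $I$ in an operad whose nullary part is $A$. For $a\in A^{I\setminus S}$, we write $p(a)$ for the operation with inputs $S$ obtained by inserting the constants $a$. If $S=\varnothing$, then $p(a)$ lies in $A$.

**Definition 3.2.** For $A\in\mathcal V^C$ and an operad $\mathcal Q$, set
$$T_A\mathcal Q(\underline c;d)=[A^I,A(d)]\times\prod_{\varnothing\neq S\subseteq I}[A^{I\setminus S},\mathcal Q(\underline c_S;d)].$$
Write $t_\varnothing$ and $t_S$ for the components of $t$. Bijections of input sets act by relabeling. The unit has as components the identity of $A(d)$ and the unit of $\mathcal Q$.

Let $t,u$ have input sets $I,J$, and let $i\in I$ have the output color of $u$. For $S\subseteq I\setminus i$ and $R\subseteq J$, define
$$(t\circ_i u)_{S\sqcup R}(a,a')=\begin{cases}t_{S\sqcup i}(a)\circ_i u_R(a')&\text{if }R\neq\varnothing,\\ t_S\big(a,u_\varnothing(a')\big)&\text{if }R=\varnothing,\end{cases}\tag{3.1}$$
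where $a\in A^{I\setminus(S\sqcup i)}$ and $a'\in A^{J\setminus R}$.

One can think of $t_S(a)$ as the partial derivative of $t$ at $a$ in the variables $S$. Then (3.1) is the chain rule.

**Lemma 3.3.** *$T_A\mathcal Q$ is an operad, functorially in $\mathcal Q$. Moreover:*

(a) *its nullary part is $A$, on which it acts by $t\mapsto t_\varnothing$;*

(b) *$\epsilon(t)=t_I$ defines an operad map $(T_A\mathcal Q)^+\to\mathcal Q$;*

(c) *$t_S(a)=\epsilon(t(a))$ for $S\ne\varnothing$.*

*Proof.* Equivariance, the unit laws and functoriality are immediate from (3.1). For associativity, take operations $t,u,v$ and the component $S\sqcup R\sqcup U$ of a triple composite, where $S,R,U$ consist of inputs of $t,u,v$ respectively. We omit the variables from $A$.

Both $(t\circ_iu)\circ_jv$ and $t\circ_i(u\circ_jv)$ have the component
$$\begin{cases}t_{S\sqcup i}\circ_iu_{R\sqcup j}\circ_jv_U&\text{if }U\neq\varnothing,\\ t_{S\sqcup i}\circ_iu_R(v_\varnothing)&\text{if }U=\varnothing,\ R\neq\varnothing,\\ t_S(u_\varnothing(v_\varnothing))&\text{if }U=R=\varnothing.\end{cases}$$
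If $u$ and $v$ are inserted into distinct inputs $i,i'$ of $t$, both orders of insertion give
$$\begin{cases}(t_{S\sqcup i\sqcup i'}\circ_iu_R)\circ_{i'}v_U&\text{if }R\ne\varnothing,\ U\neq\varnothing,\\ t_{S\sqcup i}(v_\varnothing)\circ_iu_R&\text{if }R\neq\varnothing,\ U=\varnothing,\\ t_{S\sqcup i'}(u_\varnothing)\circ_{i'}v_U&\text{if }R=\varnothing,\ U\neq\varnothing,\\ t_S(u_\varnothing,v_\varnothing)&\text{if }R=U=\varnothing.\end{cases}$$
In each display, the first case uses associativity in $\mathcal Q$.

Claim (b) is the first line of (3.1) with $S=I\setminus i$ and $R=J$. Claims (a) and (c) follow from the second line with $J=\varnothing$. ∎

**Proposition 3.4.** *Fix $A\in\mathcal V^C$. The functor $\mathsf{Opd}/\mathrm{End}_A\to\mathsf{Opd}$, $\mathcal O\mapsto\mathcal O_A^+$, is left adjoint to $T_A$. The adjoint of $g\colon\mathcal O_A^+\to\mathcal Q$ is the map $h\colon\mathcal O\to T_A\mathcal Q$ given by*
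$$h(p)_\varnothing(a)=p(a),\qquad h(p)_S(a)=g(p(a))\quad(S\neq\varnothing).\tag{3.2}$$

*Proof.* By Lemma 3.3(a), a map $\mathcal O\to T_A\mathcal Q$ lies over $\mathrm{End}_A$ exactly when the identity $A\to T_A\mathcal Q(0)$ is a map of $\mathcal O$-algebras. By Definition 3.1, such maps correspond to operad maps $h\colon\mathcal O_A\to T_A\mathcal Q$ that are the identity in arity zero.

Such an $h$ satisfies $h(p)(a)=h(p(a))$. By Lemma 3.3, it is therefore given by (3.2), now for $p$ in $\mathcal O_A$, with $g$ the operad map $\epsilon h^+$.

Conversely, given $g$, define $h$ on $\mathcal O_A$ by (3.2). It is equivariant, unital, and the identity in arity zero, and $\epsilon h^+=g$. In $\mathcal O_A$ we have
$$(p\circ_iq)(a,a')=p(a)\circ_iq(a').$$
If $R\neq\varnothing$, both factors on the right have positive arity, and applying $g$ gives the first line of (3.1). If $R=\varnothing$, the right side is $p(a,q(a'))$, which gives the second line. So $h$ is an operad map. The bijection is visibly natural in $\mathcal O$ and $\mathcal Q$. ∎

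*Remark* 3.5. Arity zero must be removed. In chain complexes over a field $\Bbbk$, take the cofibrant operad $\mathcal O=\Bbbk[z]$, concentrated in arity one, and $A=\Bbbk[z]/(z)$. A free resolution $A'\to A$ gives an acyclic fibration $\mathcal O_{A'}\to\mathcal O_A$. It has no section, because $A'$ is torsion-free. Hence $\mathcal O_A$ is not cofibrant.

## 3.2 Cell attachments

Let $j\colon X\to Y$ be a map in $\mathcal V$, placed in a color $b$, and let $u\colon X\to A(b)$ be a map. The *cell attachment* $A\to A[j]$ is the cobase change, along $u$, of the free algebra map on $j$. A *relative (acyclic) cell complex* is a transfinite composite of attachments in which each $j$ is a generating (acyclic) cofibration. We write $j^{\square k}$ for the $k$-fold pushout product.

The following classical filtration is the only one we need.

**Proposition 3.6.** *The map $\mathcal O_A(\underline c;d)\to\mathcal O_{A[j]}(\underline c;d)$ is the composite of a sequence $Z_0\to Z_1\to\cdots$ in which $Z_{k-1}\to Z_k$ is a cobase change of*
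$$\mathcal O_A(\underline c,b^k;d)\otimes_{\Sigma_k}j^{\square k}.$$
*The construction is natural in $(\mathcal O,A,u)$. It commutes with permutations of $\underline c$ and with postcomposition by unary operations.*

*Proof.* Put $\mathcal P=\mathcal O_A$. Freely adjoining $Y$ to $\mathcal P$ as constants of color $b$ gives the operad
$$\mathcal P[Y](\underline c;d)=\coprod_{k\ge0}\mathcal P(\underline c,b^k;d)\otimes_{\Sigma_k}Y^{\otimes k},$$
with composition induced from $\mathcal P$. Indeed, a map out of this operad is determined by, and can be built from, its restrictions to $\mathcal P$ and $Y$.

By universal properties, $\mathcal O_{A[j]}$ is the coequalizer of the two maps $\mathcal P[X\amalg Y]\rightrightarrows\mathcal P[Y]$ that fix $\mathcal P$ and $Y$ and send $x$ to $j(x)$ and to $u(x)$. This coequalizer is reflexive, so it is computed entrywise. Thus a map $\mathcal O_{A[j]}(\underline c;d)\to W$ is a sequence of $\Sigma_k$-invariant maps $g_k\colon\mathcal P(\underline c,b^k;d)\otimes Y^{\otimes k}\to W$ such that
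$$g_k(p;y_1,\dots,y_{k-1},jx)=g_{k-1}(p\circ_k ux;y_1,\dots,y_{k-1}).\tag{3.3}$$
The relations with several variables in $X$ follow from (3.3) by iteration.

Let $Z_k$ corepresent the finite sequences $(g_0,\dots,g_k)$ of this kind. Given $(g_0,\dots,g_{k-1})$, relation (3.3) and its permutations prescribe $g_k$ whenever one variable comes from $X$. The prescriptions agree when two variables come from $X$, by (3.3) for $g_{k-1}$. They therefore define an invariant map on $\mathcal P(\underline c,b^k;d)$ tensored with the source of $j^{\square k}$, and $g_k$ is an arbitrary invariant extension of that map. This is the claimed pushout. The naturality statements are clear from (3.3). ∎

## 3.3 Homotopical analysis

**Equivariant cofibrancy.** One notion will cover $\Sigma$-cofibrant operads, well-pointed operads and the operad $\mathcal S$.

**Definition 3.7.** An object $M\in\mathcal V^H$ is *almost cofibrant* if there is a cofibration $E\cdot\mathbb I\to M$ in $\mathcal V^H$ for some free $H$-set $E$, possibly empty.

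This property is preserved by restriction to subgroups, and it passes from the source of a cofibration to its target.

**Lemma 3.8.** *Let $G,H$ be finite groups, and let $j$ be a map in $\mathcal V^H$ that is a cofibration in $\mathcal V$.*

(a) *If $i$ is a cofibration in $\mathcal V^{G\times H}$, then $(i\,\square\,j)_H$ is a cofibration in $\mathcal V^G$. It is acyclic if $i$ or $j$ is.*

(b) *If $M\in\mathcal V^{G\times H}$ is almost cofibrant, then $M\otimes_Hj$ is a cofibration in $\mathcal V^G$. It is acyclic if $j$ is.*

*Proof.* For (a) it suffices to treat a generator $i=(G\times H)\cdot i_0$. Then $(i\,\square\,j)_H\cong G\cdot(i_0\,\square\,j)$, and the pushout-product axiom applies.

For (b), choose a cofibration $i\colon E\cdot\mathbb I\to M$. The map $(E\cdot\mathbb I)\otimes_Hj$ is a coproduct of copies of $G\cdot j$. The map $M\otimes_Hj$ is a cobase change of it, followed by $(i\,\square\,j)_H$. ∎

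**Cofibrancy.** We can now prove the first part of the theorem.

**Theorem 3.9.** *Let $A$ be an $\mathcal O$-algebra.*

(i) *If $\mathcal O$ is $\Sigma$-cofibrant (resp. well-pointed) and $A$ is cofibrant, then $\mathcal O_A$ is $\Sigma$-cofibrant (resp. well-pointed).*

(ii) *If $\mathcal O$ is cofibrant and $A$ is fgt-cofibrant, then $\mathcal O_A^+$ is a cofibrant operad and $\mathcal O_A$ is well-pointed.*

We need three lemmas. The first lets a group act on each output color, so that it also proves the second.

**Lemma 3.10.** *For each color $d$, let $G_d$ be a finite group with a homomorphism to the monoid of unary operations $\mathbb I\to\mathcal O(d;d)$. Suppose that every $\mathcal O(\underline c;d)$ is an almost cofibrant $\Sigma_{\underline c}\times G_d$-object. Then $\mathsf{Alg}_{\mathcal O}$ is a semimodel category. Moreover, for every (acyclic) cofibration $A\to B$ with $A$ cofibrant, the maps*
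$$\mathcal O_A(\underline c;d)\longrightarrow\mathcal O_B(\underline c;d)\tag{3.4}$$
*are (acyclic) cofibrations of $\Sigma_{\underline c}\times G_d$-objects.*

*Proof.* Call $A$ *good* if all entries of $\mathcal O_A$ are almost cofibrant for these groups. Let $A$ be good and let $B=A[j]$, with $j$ an (acyclic) cofibration. By Proposition 3.6 and Lemma 3.8(b), with $G=\Sigma_{\underline c}\times G_d$ and $H=\Sigma_k$, the maps (3.4) are (acyclic) cofibrations. In particular $B$ is good. By transfinite induction, the same holds for every relative (acyclic) cell complex $A\to B$.

In arity zero, this says that such a map $A\to B$ is an (acyclic) cofibration in $\mathcal V^C$. The sources of the generating (acyclic) cofibrations of $\mathcal V$ are small relative to all (acyclic) cofibrations [8, Proposition 2.1.16]. So the small object argument gives both factorizations for every map out of $A$.

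By the retract argument, every (acyclic) cofibration out of $A$ is a retract, under $A$, of a relative (acyclic) cell complex. This gives the lifting property and the claim about (3.4) for good $A$. The initial algebra is good by hypothesis, and hence so is every cofibrant algebra. ∎

**Lemma 3.11.** *$\mathsf{Opd}$ is a semimodel category, and cofibrant operads are well-pointed.*

*Proof.* Apply Lemma 3.10 to the operad $\mathcal S\cdot\mathbb I$, with $G_t=\Sigma_{\underline c}$ for $t=(\underline c;d)$. The group $\Sigma_{\underline t}\times G_t$ acts on $\mathcal S(\underline t;t)$ by renumbering vertices and leaves. This action is free, since planar rooted trees have no nontrivial automorphisms. So the hypothesis holds. For a cofibration $\mathcal I\to\mathcal O$, the nullary case of (3.4) says that $\mathcal I(t)\to\mathcal O(t)$ is a $\Sigma_{\underline c}$-cofibration. ∎

**Lemma 3.12.** *Let $A$ be an fgt-cofibrant algebra over an operad $\mathcal P$. Then*
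$$L_A\colon\mathsf{Opd}/\mathcal P\to\mathsf{Opd},\qquad\mathcal O\mapsto\mathcal O_A^+,$$
*is left Quillen.*

*Proof.* By Proposition 3.4, the right adjoint is $R_A\mathcal Q=\mathcal P\times_{\mathrm{End}_A}T_A\mathcal Q$. Its entries are
$$R_A\mathcal Q(\underline c;d)=\mathcal P(\underline c;d)\times\prod_{\varnothing\neq S\subseteq I}[A^{I\setminus S},\mathcal Q(\underline c_S;d)].\tag{3.5}$$
Each $A^{I\setminus S}$ is either cofibrant or equal to $\mathbb I$. Hence $R_A$ preserves fibrations and acyclic fibrations. ∎

*Proof of Theorem 3.9.* (i) Lemma 3.10 applies with trivial groups $G_d$. Applied to $\mathcal O(0)\to A$, it shows that $\mathcal O\to\mathcal O_A$ is a $\Sigma$-cofibration.

(ii) By Lemma 3.12 with $\mathcal P=\mathcal O$, the operad $\mathcal O_A^+$ is cofibrant. It is well-pointed by Lemma 3.11. The remaining entries of $\mathcal O_A$ are the cofibrant objects $A(c)$. ∎

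**Preservation of equivalences.** We vary the algebra first, and then the operad.

**Theorem 3.13.** *An equivalence of $\mathcal O$-algebras $f\colon A\to B$ induces an equivalence $\mathcal O_A\to\mathcal O_B$ in each of the following cases:*

(i) *$\mathcal O$ is $\Sigma$-cofibrant or well-pointed, and $A,B$ are cofibrant;*

(ii) *$\mathcal O$ is cofibrant, and $A,B$ are fgt-cofibrant.*

*Proof.* (i) This follows from Lemma 3.10 and Ken Brown's lemma.

(ii) The map $f$ induces a transformation $L_A\to L_B$ of left Quillen functors on $\mathsf{Opd}/\mathcal O$, which sends $p(a)$ to $p(fa)$. By (3.2), the conjugate transformation $R_B\mathcal Q\to R_A\mathcal Q$ is given on the entries (3.5) by
$$\mathrm{id}\times\prod_{\varnothing\ne S\subseteq I}[f^{I\setminus S},\mathcal Q(\underline c_S;d)].$$
Each $f^{I\setminus S}$ is either an equivalence between cofibrant objects or the identity of $\mathbb I$. So for fibrant $\mathcal Q$, the product over $S$ is an equivalence between fibrant objects. The functor $\mathcal O(\underline c;d)\times-$ preserves acyclic fibrations, so it preserves this equivalence by the dual of Ken Brown's lemma in $\mathcal V$.

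By Lemma A.1, $\mathcal O_A^+\to\mathcal O_B^+$ is an equivalence. In arity zero, $\mathcal O_A\to\mathcal O_B$ is $f$. ∎

**Theorem 3.14.** *Let $\phi\colon\mathcal O\to\mathcal P$ be an equivalence of operads.*

(i) *Suppose that $\mathcal O$ and $\mathcal P$ are both $\Sigma$-cofibrant, or that each is $\Sigma$-cofibrant or well-pointed and the $\mathbb I$-strong unit axiom holds. Then $\mathcal O_A\to\mathcal P_{\phi_!A}$ is an equivalence for every cofibrant $\mathcal O$-algebra $A$.*

(ii) *Suppose that $\mathcal O$ and $\mathcal P$ are cofibrant. Then $\mathcal O_{\phi^*B}\to\mathcal P_B$ is an equivalence for every fgt-cofibrant $\mathcal P$-algebra $B$.*

*Proof.* (ii) The left Quillen functor $L_B$ preserves the equivalence $\phi$ between cofibrant objects of $\mathsf{Opd}/\mathcal P$. In arity zero the map is the identity of $B$.

(i) We use two devices of Muro [9]: tensoring with a cofibrant replacement of the unit, and replacing a cell by one with cofibrant source.

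Put $K=\mathbb I$ under the first hypothesis, and let $K\to\mathbb I$ be a cofibrant replacement under the second. Let $M$ be an entry of $\mathcal O_A$ or $\mathcal P_{\phi_!A}$, with $A$ cofibrant. By Theorem 3.9(i) and Definition 2.2, $K\otimes M$ is equivariantly cofibrant and $K\otimes M\to M$ is an equivalence. So it suffices to show that
$$K\otimes\mathcal O_A\longrightarrow K\otimes\mathcal P_{\phi_!A}\tag{3.6}$$
is an entrywise equivalence. Note that $K\otimes-$ preserves colimits and cofibrations.

By retracts, we may assume that $\mathcal O(0)\to A$ is a relative cell complex, and we induct on its cells. For the initial algebra, (3.6) is $K\otimes\phi$, which is an equivalence. Limit ordinals are handled by Lemma 3.10 and the tower lemma.

Suppose the claim holds for $A$, and attach a cell $j$ along $u\colon X\to A(b)$. Replacing $j$ by its cobase change along $u$ does not change $A[j]$. Since $A(b)$ is cofibrant by Theorem 3.9(i), we may assume that $j$ has cofibrant source. The source and target of $j^{\square k}$ are then cofibrant in $\mathcal V$. If $W$ is either of them, $-\otimes_{\Sigma_k}W$ is left Quillen by Lemma 3.8(a). It therefore preserves the equivalence of cofibrant $\Sigma_k$-objects
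$$K\otimes\mathcal O_A(\underline c,b^k;d)\longrightarrow K\otimes\mathcal P_{\phi_!A}(\underline c,b^k;d).$$

Now $\phi_!(A[j])=(\phi_!A)[j]$, so we can compare the two filtrations of Proposition 3.6 after tensoring with $K$. Their steps are cobase changes of cofibrations, by Lemma 3.8(b). The gluing lemma gives an equivalence at every stage, and the tower lemma gives the claim for $A[j]$. ∎

**Corollary 3.15.** *Let $\phi$ be as in Theorem 3.14(i). Let $B$ be a cofibrant $\mathcal P$-algebra and $A\to\phi^*B$ a cofibrant replacement. Then $\mathcal O_A\to\mathcal P_B$ is an equivalence.*

*Proof.* The map $\mathcal O_A\to\mathcal P_{\phi_!A}$ is an equivalence, and its nullary part is $A\to\phi^*\phi_!A$. Hence $\phi_!A\to B$ is an equivalence between cofibrant algebras. Apply Theorem 3.13(i). ∎

In summary, Theorems 3.9, 3.13 and 3.14 and Corollary 3.15 give Propositions 3.34, 3.38 and 3.40 and Corollary 3.42 of [3], respectively. They cover every item in the list that closes §3.3 of that paper.

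# 4 Applications

## 4.1 Enveloping algebras

The unary part of $\mathcal O_A$ is a $\mathcal V$-category with object set $C$. For one color, it is the universal enveloping algebra of $A$.

**Proposition 4.1.** *If $\mathcal O$ is cofibrant and $A$ is fgt-cofibrant, then the unary part of $\mathcal O_A$ is cofibrant among $\mathcal V$-categories with object set $C$.*

*Proof.* Extend such a category $\mathcal D$ to an operad $\mathcal D^\sharp$ by placing $\varnothing$ in arity zero and the terminal object in arities at least two. Operad maps $\mathcal O_A^+\to\mathcal D^\sharp$ are the same as identity-on-objects functors from the unary part of $\mathcal O_A$ to $\mathcal D$. The functor $(-)^\sharp$ preserves acyclic fibrations, and $\mathcal O_A^+$ is cofibrant by Theorem 3.9(ii). ∎

**Related work:** Under the same hypotheses, [3, Proposition 3.34] shows that this category is well-pointed.

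## 4.2 Relative left properness

**Proposition 4.2.** *Assume the $\mathbb I$-strong unit axiom, and let $\mathcal O$ be cofibrant. Let $A\to B$ be an equivalence between fgt-cofibrant algebras and $A\to D$ a cofibration. Then $D\to B\amalg_AD$ is an equivalence.*

*Proof.* By Theorems 3.9 and 3.13, $\phi\colon\mathcal O_A\to\mathcal O_B$ is an equivalence of well-pointed operads. The $\mathcal O_A$-algebra $D$ is cofibrant, and $\phi_!D=B\amalg_AD$. Take the nullary part of Theorem 3.14(i). ∎

**Related work:** This is [3, Proposition 4.29], deduced from the theorem in essentially the same way.

# A Miscellanea

**Conjugate transformations.** For model categories the next lemma is standard [8, Corollary 1.4.4]. We check it for semimodel categories of algebras and their slices.

**Lemma A.1.** *Let $\alpha\colon L\to L'$ be a transformation between left Quillen functors, and let $\beta\colon R'\to R$ be the conjugate transformation between their right adjoints. If $\beta_Q$ is an equivalence for every fibrant $Q$, then $\alpha_X$ is an equivalence for every cofibrant $X$.*

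*Proof.* Factor the fold map as a cofibration $X\amalg X\to X'$ followed by an acyclic fibration. Let $\pi(X,Y)$ be the set of maps $X\to Y$ modulo the equivalence relation $\sim$ generated by homotopies $X'\to Y$. By lifting, $\pi(X,-)$ sends acyclic fibrations to bijections.

It does the same for any equivalence $w\colon Y\to Y'$ between fibrant objects. To see this, choose an acyclic fibration $q\colon\widetilde Y\to Y$ with cofibrant source. Factor $(q,wq)$ as an acyclic cofibration $s$ followed by a fibration $(p,p')$ to $Y\times Y'$. The maps $p$, $p'$ and $ps=q$ are acyclic fibrations. Hence $s$, then $p's=wq$, and finally $w$ induce bijections.

Define $\pi(LX,-)$ and $\pi(L'X,-)$ using $LX'$ and $L'X'$. Both ends $X\to X'$ are acyclic cofibrations, so a map homotopic to an equivalence is an equivalence. For fibrant $Q$, adjunction identifies $\alpha_X^*\colon\pi(L'X,Q)\to\pi(LX,Q)$ with $\pi(X,\beta_Q)$. It is therefore bijective.

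Choose acyclic cofibrations $e\colon LX\to Q$ and $e'\colon L'X\to Q'$ with fibrant targets, and a lift $h\colon Q\to Q'$ with $he=e'\alpha_X$. Surjectivity gives $g\colon L'X\to Q$ with $g\alpha_X\sim e$. Then $hg\alpha_X\sim e'\alpha_X$, and injectivity gives $hg\sim e'$. So $g\alpha_X$ and $hg$ are equivalences. The two-out-of-six property in $\mathcal V$ shows that $\alpha_X$ is one. ∎
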